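\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}

\newcommand\taup{{\tau'}}
\newcommand\ptau{{{}'\kern-.3ex\tau}}
\newcommand\ptp{{{}'\kern-.3ex\tau'}}
\newcommand\ist{[\sigma,\tau]}
\newcommand\mst{\mu(\sigma,\tau)}

\title[The consecutive pattern poset by inclusion--exclusion]{The
M\"obius function of the consecutive pattern poset by
inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Permutations form a poset under consecutive pattern containment.
Bernini, Ferrari and Steingr\'imsson found a recursion for its M\"obius
function, which gives a polynomial time algorithm and shows that the
only values are $-1$, $0$ and $1$. We prove their theorem by applying
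inclusion--exclusion once, to two sets, in the definition of the
M\"obius function. The proof uses no induction and no topology, and it
does not depend on how often the smaller permutation occurs in the
larger one.
\end{abstract}

\maketitle

\section{Preliminaries and introduction}

Following work on classical permutation patterns in \cite{SV,ST,BJJS},
Bernini, Ferrari and Steingr\'imsson \cite{BFS} determined the M\"obius
function of the poset of consecutive patterns. Their theorem was proved
again by Sagan and Willenbring \cite{SW} and by Smith \cite{Sm}, and it
has an older counterpart for words, due to Bj\"orner \cite{Bj}. In this
paper we show that it follows in a few lines from the definition of the
M\"obius function.

A permutation $\tau$ of length $|\tau|=n\ge1$ is a word in which each of
$1,\dots,n$ appears once. A \emph{segment} of $\tau$ is a nonempty block
of adjacent letters. Its \emph{standard form} is the permutation whose
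letters are in the same relative order, and a segment with standard form
$\sigma$ is an \emph{occurrence} of $\sigma$. For example, $213$ has two
occurrences in $213546$, namely $213$ and $546$. Writing $\sigma\le\tau$
when $\sigma$ has an occurrence in $\tau$ defines the \emph{consecutive
pattern poset}. We put
\[
\ist=\{z \mid \sigma\le z\le\tau\},\qquad
[\sigma,\tau)=\{z\mid \sigma\le z<\tau\}.
\]
Both sets are empty if $\sigma\not\le\tau$. If $\sigma\le\tau$, the
\emph{rank} of $\ist$ is $|\tau|-|\sigma|$.

The M\"obius function is determined on pairs $\sigma\le\pi$ by
$\mu(\sigma,\sigma)=1$ and
\begin{equation}\label{zero}
\sum_{z\in[\sigma,\pi]}\mu(\sigma,z)=0\qquad\text{for all }\pi\ne\sigma.
\end{equation}
Note that (\ref{zero}) also holds when $\sigma\not\le\pi$, since the sum
is then empty. We need nothing else about $\mu$.

\begin{defn}
Let $|\tau|\ge3$. As in \cite{BFS}, we write $\ptau$, $\taup$ and $\ptp$
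for the standard forms of the segments left by deleting from $\tau$ its
first letter, its last letter, and both, respectively. We call $\ptp$
the \emph{interior} of $\tau$. A \emph{bifix} of $\tau$ is a permutation
shorter than $\tau$ that occurs both at the beginning and at the end of
$\tau$.
\end{defn}

The main theorem of \cite{BFS} is Theorem~3.6 there (we use the
numbering of the arXiv version of March 2011). It concerns intervals
$\ist$ of rank at least three, and says that $\mst$ equals
$\mu(\sigma,\mathcal C)$ if the interval has a certain \emph{carrier
element} $\mathcal C$, and $0$ if not. It assumes that $\sigma$ occurs
at least twice in $\tau$ and that $\sigma\le\ptp$, the other cases being
treated separately. We prove it without these two assumptions, as
Theorem~\ref{main} in the form given in \cite{SW}, and as
Corollary~\ref{carrier} in its original form.

The proof in \cite{BFS} isolates two chains in $\ist$ and then finds
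$\mu(z,\tau)$ for all $z$, working down from $\tau$ by two inductions.
The proof in \cite{SW} classifies the minimal skipped intervals of
maximal chains, in order to apply the discrete Morse theory of Babson
and Hersh. For words, Bj\"orner removes irreducible elements from the
interval one after another (see the account in \cite{W}). The
topological arguments also give homotopy types, which we do not
consider. The closest to ours in form is the approach of \cite{Sm}. It
applies a theorem of Walker on poset fibrations to express $\mst$
through a weighted sum of values $\mu(\sigma,z)$, where the weights are
M\"obius numbers of auxiliary posets of embeddings and have to be
computed in turn.

We use no auxiliary poset and evaluate $\mu$ at no intermediate element.
The set $[\sigma,\tau)$ is a union of two intervals, and their
intersection is a third interval together with at most one more element.
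By (\ref{zero}), the three intervals contribute nothing to the sum
defining $\mst$, so only that element is left. Inclusion--exclusion is
of course a standard device, and the description of the extra element in
Section~\ref{sec-two} is known. Our contribution is the observation that
these two things are enough.

\section{The case of two occurrences}\label{sec-two}

The extra element is a permutation that occurs in $\tau$ at the two ends
and nowhere else. The following term is due to Elizalde and McNamara
\cite{EM}. Words that have such a factor are known as closed words or
complete returns, see \cite{DF}.

\begin{defn}
A permutation $\rho$ \emph{straddles} $\tau$ if it has exactly two
occurrences in $\tau$, one at the beginning and one at the end.
\end{defn}

The content of the next lemma can be found in \cite[Lemma~3.4]{BFS} and
\cite[Sections~2 and~3]{EM}, by the same reasoning. We prove it in full.

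\begin{lemma}\label{straddle}
Let $|\tau|\ge3$.
\begin{enumerate}
\item[(a)] A permutation $\rho$ straddles $\tau$ if and only if
$\rho\le\taup$, $\rho\le\ptau$ and $\rho\not\le\ptp$.
\item[(b)] If $\rho$ straddles $\tau$, then $\rho$ is the longest bifix
of $\tau$. In particular, at most one permutation straddles $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The three conditions say that some occurrence of $\rho$ misses the
last letter of $\tau$, that some occurrence misses the first letter, and
that no occurrence misses both. That is, $\rho$ is shorter than $\tau$
and occurs at both ends and nowhere else.

(b) If $\pi$ is a longer bifix, then $\pi$ ends with an occurrence of
$\rho$. Inside the initial occurrence of $\pi$ in $\tau$, this
occurrence of $\rho$ misses the first letter of $\tau$, since
$|\rho|<|\pi|$, and the last, since $|\pi|<|\tau|$. So $\rho$ does not
straddle $\tau$.
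\end{proof}

\section{Any number of occurrences}

\begin{teor}\label{main}
Suppose $\sigma\le\tau$ and $|\tau|-|\sigma|\ge3$. If some
$\rho\in\ist$ straddles $\tau$, then $\mst=\mu(\sigma,\rho)$. Otherwise
$\mst=0$.
\end{teor}

\begin{proof}
Let $K$ be the set of elements of $\ist$ that straddle $\tau$. An
occurrence in $\tau$ of a shorter permutation misses the last letter or
the first. This and Lemma~\ref{straddle}(a) give, respectively,
\[
[\sigma,\taup]\cup[\sigma,\ptau]=[\sigma,\tau),\qquad
[\sigma,\taup]\cap[\sigma,\ptau]=[\sigma,\ptp]\sqcup K,
\]
where $\sqcup$ denotes disjoint union. Write
$m(X)=\sum_{z\in X}\mu(\sigma,z)$. By inclusion--exclusion,
\[
\mst=-m\bigl([\sigma,\tau)\bigr)
=-m\bigl([\sigma,\taup]\bigr)-m\bigl([\sigma,\ptau]\bigr)
+m\bigl([\sigma,\ptp]\bigr)+m(K).
\]
Each of $\taup$, $\ptau$ and $\ptp$ is longer than $\sigma$, so the
first three terms on the right vanish by (\ref{zero}). Thus $\mst=m(K)$,
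and $K$ has at most one element by Lemma~\ref{straddle}(b).
\end{proof}

For example, let $\sigma=12$ and $\tau=213546$, so that $\taup=21354$,
$\ptau=12435$ and $\ptp=1243$. The intervals $[12,21354]$ and
$[12,12435]$ have in common the four elements $12$, $123$, $132$, $1243$
of $[12,1243]$, and the element $213$, which straddles $\tau$. Hence
$\mu(12,213546)=\mu(12,213)=-1$.

Let $x(\tau)$ be the longest bifix of $\tau$. By Lemma~\ref{straddle},
an element of $\ist$ straddles $\tau$ precisely when
$\sigma\le x(\tau)\not\le\ptp$, and that element is then $x(\tau)$. This
is the condition used in \cite{SW}. The statement in \cite{BFS} differs
only in using strict inequalities: a \emph{carrier element} of $\ist$ is
an element $\mathcal C\in\ist$ with $\mathcal C<\taup$,
$\mathcal C<\ptau$ and $\mathcal C\not\le\ptp$.

\begin{cor}\label{carrier}
Suppose $\sigma\le\tau$ and $|\tau|-|\sigma|\ge3$. Then $\ist$ has at
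most one carrier element. If it has one, say $\mathcal C$, then
$\mst=\mu(\sigma,\mathcal C)$. Otherwise $\mst=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{straddle}(a), the carrier elements are the elements of
$\ist$ that straddle $\tau$ and have length at most $|\tau|-2$. So the
claim follows from Lemma~\ref{straddle}(b) and Theorem~\ref{main},
unless $\tau$ is straddled by a permutation of length $|\tau|-1$. In
that case there is no carrier element, and $\taup=\ptau$. Hence
$[\sigma,\tau)=[\sigma,\taup]$, and $\mst=0$ by (\ref{zero}).
\end{proof}

This completes the proof of the main theorem of \cite{BFS}. To use it as
a recursion, one needs the values on intervals of small rank. We call
$\tau$ \emph{monotone} if it is increasing or decreasing.

\begin{lemma}\label{short}
Suppose $\sigma\le\tau$ and let $r=|\tau|-|\sigma|$. If $r\le1$, then
$\mst=(-1)^r$. If $r=2$, then $\mst=1$ when $\tau$ is not monotone and
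$\sigma$ is the interior or a bifix of $\tau$, and $\mst=0$ otherwise.
\end{lemma}

\begin{proof}
The case $r\le1$ is immediate. If $r=2$, then $\mst+1$ is the number of
elements of the set $\{\taup,\ptau\}$ that lie above $\sigma$, which is
one or two. We have $\taup=\ptau$ if and only if $\tau$ is monotone,
since equality forces each pair of adjacent letters to be ordered like
the next pair. Finally, $\tau$ has three segments of length $|\sigma|$,
and $\sigma$ lies below both $\taup$ and $\ptau$ if and only if it
occurs as the middle one or as both outer ones.
\end{proof}

\begin{cor}
The M\"obius function takes only the values $-1$, $0$ and $1$, and
$\mst$ can be computed in time polynomial in $n=|\tau|$.
\end{cor}

\begin{proof}
Each use of Theorem~\ref{main} either returns $0$ or replaces $\tau$ by
the standard form of a shorter initial segment. After fewer than $n$
steps we therefore obtain $0$ or one of the values in
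Lemma~\ref{short}. Each step consists in finding the longest bifix and
testing whether it contains $\sigma$ and whether it occurs in the
interior. This takes $O(n)$ comparisons of standard forms, each of which
can be done by sorting.
\end{proof}

We also recover Corollary~3.7 and Theorem~2.1 of \cite{BFS}, which
describe intervals where the answer can be read off at once.

\begin{cor}
Suppose $\sigma\le\tau$.
\begin{enumerate}
\item[(a)] If no occurrence of $\sigma$ meets the first two letters of
$\tau$, or none meets the last two, then $\mst=0$.
\item[(b)] If $\sigma$ occurs just once, with $a$ letters before it and
$b$ letters after it, then $\mst=(-1)^{a+b}$ when $a,b\le1$, and
$\mst=0$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The hypothesis forces the rank to be at least two, and it passes
from $\tau$ to any bifix of $\tau$ containing $\sigma$. By
Theorem~\ref{main} we may therefore assume that the rank is two. Then
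$\sigma$ is neither the interior nor a bifix of $\tau$, so $\mst=0$ by
Lemma~\ref{short}.

(b) If $a\ge2$ or $b\ge2$, apply (a). Otherwise apply Lemma~\ref{short},
noting that when $a=b=1$ we have $\sigma=\ptp$, and $\tau$ is not
monotone because $\sigma$ occurs only once.
\end{proof}

Finally, the proofs of Lemma~\ref{straddle} and Theorem~\ref{main} use
only the positions of occurrences. Reading ``equal to $\sigma$'' in
place of ``with standard form $\sigma$'', they also prove the recursion
of Bj\"orner \cite{Bj} for words under factor order.

\begin{thebibliography}{99}

\bibitem{BFS} A. Bernini, L. Ferrari and E. Steingr\'imsson, The
M\"obius function of the consecutive pattern poset, \emph{Electron. J.
Combin.} 18(1) (2011), \#P146; arXiv:1103.0173.

\bibitem{Bj} A. Bj\"orner, The M\"obius function of factor order,
\emph{Theoret. Comput. Sci.} 117 (1993), 91--98.

\bibitem{BJJS} A. Burstein, V. Jel\'inek, E. Jel\'inkov\'a and
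E. Steingr\'imsson, The M\"obius function of separable and decomposable
permutations, \emph{J. Combin. Theory Ser. A} 118 (2011), 2346--2364.

\bibitem{DF} A. De Luca and G. Fici, Open and closed prefixes of
Sturmian words, arXiv:1306.2254.

\bibitem{EM} S. Elizalde and P. R. W. McNamara, The structure of the
consecutive pattern poset, arXiv:1508.05963.

\bibitem{SV} B. E. Sagan and V. Vatter, The M\"obius function of a
composition poset, \emph{J. Algebraic Combin.} 24 (2006), 117--136.

\bibitem{SW} B. E. Sagan and R. Willenbring, Discrete Morse theory and
the consecutive pattern poset, \emph{J. Algebraic Combin.} 36 (2012),
501--514; arXiv:1107.3262.

\bibitem{Sm} J. P. Smith, On the M\"obius function and topology of
general pattern posets, arXiv:1705.08676.

\bibitem{ST} E. Steingr\'imsson and B. E. Tenner, The M\"obius function
of the permutation pattern poset, arXiv:0902.4011.

\bibitem{W} R. Willenbring, The M\"obius function of generalized factor
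order, arXiv:1108.3899.

\end{thebibliography}

\end{document}
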